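\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defrem}[theorem]{Definition and Remark}
\newtheorem{remnotation}[theorem]{Remark and Notation}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
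\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Rid}{\mathcal R_c^{\mathrm{(inf\text{-}div)}}}

\title[Infinite divisibility for $R$-diagonals]{Infinite divisibility for $R$-diagonals: \\ unbounded parameters and first-return polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bercovici, Nica, Noyes and Szpojankowski parametrized the bounded $\boxplus$-infinitely divisible $R$-diagonal distributions by pairs of compactly supported measures on $[0,\infty)$, and proved that this class is closed under $\boxtimes$. We strengthen both results, without assuming a trace. The parametrization extends to a homeomorphism defined on all pairs of probability measures on $[0,\infty)$. The closure theorem becomes a special case of a criterion for families graded by a group: the monomials with prescribed degree patterns are always jointly infinitely divisible if and only if these patterns are paths of first return to a subgroup. In particular, weighted homogeneous polynomials in free infinitely divisible $R$-diagonal elements are infinitely divisible and $R$-diagonal, even when arbitrary free coefficients are inserted between the variables. In the presence of a trace this also holds for unbounded operators. Kitagawa, Popa and Zhong had obtained the case of homogeneous polynomials with scalar coefficients in bounded tracial variables.
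\end{abstract}

\maketitle

\section{Introduction}

The $*$-distribution of an $R$-diagonal element $x$ in a $C^*$-probability space is determined by the laws of $xx^*$ and $x^*x$. When the state is not a trace, these two laws can be prescribed independently. Let $\Rid$ be the set of $R$-diagonal $*$-distributions that are infinitely divisible for free additive convolution $\boxplus$. Let $\cP^+$ be the set of Borel probability measures on $[0,\infty)$, and $\cP_c^+$ the subset of those with compact support. Bercovici, Nica, Noyes and Szpojankowski \cite{BNNS} used Boolean probability to construct a bijection
\begin{equation}\label{eq:1a}
\Psi:\cP_c^+\times\cP_c^+\to\Rid ,
\end{equation}
and deduced that $\Rid$ is closed under free multiplicative convolution $\boxtimes$.

The closest later work is that of Kitagawa, Popa and Zhong \cite{KPZ}, who assume a trace. Building on \cite{AHS}, they extend the tracial case of \eqref{eq:1a} to unbounded operators, and they show that $xy$ and $xy\pm yx$ remain infinitely divisible for free unbounded $x,y$ in the class. For \emph{bounded} free elements of the class they prove the same for every homogeneous polynomial \cite[Theorem 4.1]{KPZ}. When the two determining sequences of $x$ are proportional, one is in the setting of rectangular free convolution, whose infinitely divisible laws were classified by Benaych-Georges \cite{BG}. In the selfadjoint setting, Arizmendi, Hasebe and Sakuma \cite{AHS} showed that squares, commutators and anticommutators of free even variables preserve infinite divisibility, and asked which other polynomials do. Ejsmont and Lehner \cite{EL1,EL2} studied quadratic forms, and Arizmendi \cite{Ar} studied the $k$-th power of a $k$-symmetric law.

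Our first result (Theorem \ref{thm:param}) removes compactness from \eqref{eq:1a} while imposing no relation between the laws of $xx^*$ and $x^*x$. Free addition, viewed as an operation on such pairs of laws, has a unique continuous extension to $\cP^+\times\cP^+$, and $\Psi$ extends to a homeomorphism
\[
\Psi:\cP^+\times\cP^+\to\{\tau\in\cP^+\times\cP^+:\tau\text{ is $\boxplus$-infinitely divisible}\}.
\]
We also obtain the corresponding limit theorem.

Our main result (Theorem \ref{thm:main}) concerns the closure property. It turns out that freeness and $R$-diagonality matter here only because they provide a grading. Suppose that the variables have degrees in a group $G$, and that a monomial has expectation zero unless its degree is trivial. The \emph{pattern} of a monomial is the list $(g_1,\dots,g_p)$ of the degrees of its factors. Take a set $\cW$ of patterns closed under adjoints, and let $N$ be the subgroup generated by the products $g_1\cdots g_p$. We prove that the monomials with patterns in $\cW$ are jointly infinitely divisible, for every infinitely divisible graded family, \emph{if and only if}
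\begin{equation}\label{eq:1b}
g_1\cdots g_j\notin N\qquad\text{for all }(g_1,\dots,g_p)\in\cW\text{ and }1\le j<p .
\end{equation}
Moreover, all factors other than the first and the last may be taken from a free graded family that is not infinitely divisible.

For instance, the closure theorem of \cite{BNNS} improves to
\[
\nu\boxtimes\mu\boxtimes\nu'\in\Rid\qquad(\nu,\nu'\in\Rid),
\]
where $\mu$ is the $*$-distribution of an \emph{arbitrary} element of a $C^*$-probability space. The polynomial theorem of \cite{KPZ} holds without a trace, and freeness can be weakened to joint infinite divisibility and joint $R$-diagonality. For free variables it extends to weighted homogeneous polynomials, such as $x_1x_2+x_2x_1+x_2^3$, with free coefficients between the variables (Corollary \ref{cor:weighted}). With a trace, it also extends to unbounded variables and coefficients (Theorem \ref{thm:unbdd}). Towards the question of \cite{AHS}, we find that multilinear polynomials of every degree preserve the infinite divisibility of free even variables.

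The proof starts from the Fock space model of an infinitely divisible family \cite{GSS}, \cite[Lecture 13]{NS}; a Fock space model is also used in \cite{KPZ}. Our additional step is to cut tensors at the places where their degree returns to $N$, much as one cuts a word into Schreier generators of a subgroup. This exhibits a second Fock space inside the first, on which the monomials again have the form of the model. The familiar fact that $sms$ is compound free Poisson, for $s$ semicircular and free from $m$ \cite[Lecture 12]{NS}, is a simple instance.

Section 2 collects the background. Section 3 extends the parametrization, and Section 4 proves the criterion \eqref{eq:1b}; these two sections are independent of each other. Section 5 draws the consequences for products and polynomials, and Section 6 treats polynomials in unbounded operators.

\section{Infinitely divisible families and $R$-diagonal distributions}

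\begin{notation}
(1) Before Section 6, variables belong to a $C^*$-probability space $(\cA,\varphi)$, where $\varphi$ need be neither tracial nor faithful. A \emph{family} is an indexed set $X=(x_i)_{i\in I}$ together with an involution $i\mapsto i^*$ of $I$ such that $x_{i^*}=x_i^*$. Any list of variables is made into a family by adjoining adjoints.

(2) A finite family is \emph{infinitely divisible} if, for every $n$, its joint distribution is that of a sum of $n$ free identically distributed families in some $C^*$-probability space. An infinite family is infinitely divisible if all its finite subfamilies are. This property passes to linear combinations and to unions of free families.

(3) For a nonempty word $v=(i_1,\dots,i_n)$ we put $v^*=(i_n^*,\dots,i_1^*)$, and we write $\kappa(v)$ for the free cumulant $\kappa_n(x_{i_1},\dots,x_{i_n})$.

(4) Inner products are linear in the first variable. On the full Fock space $\cF(\cH)$, with vacuum $\Omega$, we use the left creation operators $\ell(\xi)$ and the gauge operators $\Lambda(T)$. The latter kill $\Omega$ and apply $T$ to the first factor of a tensor.
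\end{notation}

We use the vanishing of mixed free cumulants, and the formula for cumulants with products as entries \cite[Theorem 11.12]{NS}. If $y_1,\dots,y_n$ are obtained by cutting a product $a_1\cdots a_m$ into consecutive pieces, and $\rho$ is the corresponding interval partition, this formula reads
\begin{equation}\label{eq:prod}
\kappa_n(y_1,\dots,y_n)=\sum_{\pi\in NC(m),\ \pi\vee\rho=1_m}\kappa_\pi[a_1,\dots,a_m].
\end{equation}
The next statement is well known.

\begin{proposition}\label{prop:triple}
A finite family $X$ is infinitely divisible if and only if there are a Hilbert space $\cH$, scalars $\lambda_i=\overline{\lambda_{i^*}}$, vectors $\xi_i\in\cH$ and bounded operators $T_i=T_{i^*}^*$ such that $X$ has the vacuum distribution of the operators
\begin{equation}\label{eq:model}
\lambda_i+\ell(\xi_i)+\ell(\xi_{i^*})^*+\Lambda(T_i),\qquad i\in I .
\end{equation}
In this case the vectors $\xi_v=T_{i_1}\cdots T_{i_{n-1}}\xi_{i_n}$, $v=(i_1,\dots,i_n)$, satisfy
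\begin{equation}\label{eq:gram}
\kappa(v^*w)=\langle\xi_w,\xi_v\rangle ,
\end{equation}
and one may assume that they span a dense subspace of $\cH$.
\end{proposition}

\begin{proof}
By \cite[Proposition 13.5]{NS}, the operators \eqref{eq:model} have free cumulants $\lambda_i$ in order one and $\langle T_{i_2}\cdots T_{i_{n-1}}\xi_{i_n},\xi_{i_1^*}\rangle$ in order $n\ge2$. This gives \eqref{eq:gram}. The same numbers are the Boolean cumulants of the operators
\[
\begin{pmatrix}\lambda_i&\langle\,\cdot\,,\xi_{i^*}\rangle\\ \xi_i&T_i\end{pmatrix}\quad\text{on }\bC\oplus\cH ,
\]
and every family has this form in its GNS representation. The equivalence is thus the theorem of Belinschi and Nica \cite{BN}, applied to real and imaginary parts: a family is infinitely divisible exactly when its free cumulants are the Boolean cumulants of some family in a $C^*$-probability space. Finally, the closed span of the $\xi_v$ reduces every $T_i$.
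\end{proof}

\begin{defrem}\label{def:rdiag}
(1) Variables $x_1,\dots,x_k$ are \emph{jointly $R$-diagonal} if a cumulant in the $x_j$ and $x_j^*$ vanishes whenever two cyclically consecutive entries are both starred or both unstarred. This includes the cumulants of order one. Free $R$-diagonal elements are jointly $R$-diagonal, and linear combinations of jointly $R$-diagonal elements are $R$-diagonal.

(2) An $R$-diagonal element $x$ has the \emph{determining series}
\[
f_1(z)=\sum_{n\ge1}\kappa_{2n}(x,x^*,\dots,x,x^*)z^n,\qquad
f_2(z)=\sum_{n\ge1}\kappa_{2n}(x^*,x,\dots,x^*,x)z^n ,
\]
which converge near $0$ and are additive under $\boxplus$. The bijection \eqref{eq:1a} is characterized as follows \cite[Remark 6.1]{BNNS}: $\Psi(\sigma_1,\sigma_2)$ has determining series $f_j=\eta_{\sigma_j}$. Here $\eta_\sigma=M_\sigma/(1+M_\sigma)$, and $M_\sigma$ is the moment series of $\sigma$, without constant term.

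(3) The laws $\tau_1$ of $xx^*$ and $\tau_2$ of $x^*x$ determine the $*$-distribution of $x$ \cite[Remark 3.4]{BNNS}. Every pair in $\cP_c^+\times\cP_c^+$ occurs. Indeed, \cite[Theorem 5.2]{BNNS} gives an element $a$ with prescribed laws of $aa^*$ and $a^*a$, and multiplication by a free Haar unitary makes it $R$-diagonal without changing these laws. We therefore identify the bounded $R$-diagonal distributions with the elements of $\cQ_c:=\cP_c^+\times\cP_c^+$.
\end{defrem}

\begin{lemma}\label{lem:feq}
With this notation,
\[
M_{\tau_j}(z)=f_j\bigl(z(1+M_{\tau_1}(z))(1+M_{\tau_2}(z))\bigr),\qquad j=1,2 .
\]
\end{lemma}

\begin{proof}
Expand $\varphi((xx^*)^n)$ in cumulants, and single out the block containing the first letter. It contributes only if it is alternating, of some size $2m$. The gap following each of its $m$ letters $x$ is a power of $x^*x$, and the gap following each of its $m$ letters $x^*$ is a power of $xx^*$. Summing over the partitions of the gaps gives the formula for $j=1$. The other case is symmetric.
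\end{proof}

\section{Parametrization without compact support}

We give $\cQ:=\cP^+\times\cP^+$ the topology of weak convergence. For $\sigma\in\cP^+$ and $s>0$ put
\[
u_\sigma(s)=\int\frac{d\sigma(t)}{1+st},\qquad E_\sigma(s)=\frac1{u_\sigma(s)}-1 .
\]
If $\sigma$ has compact support, then $E_\sigma(s)=-\eta_\sigma(-s)$ for small $s$.

\begin{theorem}\label{thm:param}
\emph{(1)} The operation $\boxplus$ extends uniquely from $\cQ_c$ to a continuous operation on $\cQ$, which is commutative and associative.

\emph{(2)} The map $\Psi$ extends to a homeomorphism from $\cQ$ onto the set of $\boxplus$-infinitely divisible elements of $\cQ$.

\emph{(3)} Let $\tau^n=(\tau^n_1,\tau^n_2)\in\cQ$, and let $k_n\to\infty$ be positive integers. The sequence $(\tau^n)^{\boxplus k_n}$ converges if and only if there is $\sigma\in\cQ$ such that
\begin{equation}\label{eq:limit}
\lim_{n\to\infty}k_n\int\frac{st}{1+st}\,d\tau^n_j(t)=E_{\sigma_j}(s),\qquad s>0,\ j=1,2 .
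\end{equation}
The limit is then $\Psi(\sigma)$.
\end{theorem}

This is a statement about distributions; we do not attempt to add unbounded operators in the absence of a trace. The method, which linearizes by a transform defined near a boundary point, follows \cite{BV,BP} and the rectangular case \cite{BG}.

\begin{remark}\label{rem:u}
(1) The function $u_\sigma$ is real analytic and nonincreasing, $u_\sigma(0+)=1$, and its restriction to any interval determines $\sigma$. Weak convergence of $\sigma_n$ implies locally uniform convergence of $u_{\sigma_n}$. Conversely, if $u_{\sigma_n}$ converges on some interval $(0,\delta)$ to a function with limit $1$ at $0$, then $\sigma_n$ converges weakly in $\cP^+$. This follows from Helly's theorem on $[0,\infty]$.

(2) The $u_\sigma$ are exactly the Stieltjes functions with limit $1$ at $0$. A nonzero function is a Stieltjes function if and only if its reciprocal is a complete Bernstein function \cite[Theorem 7.3]{SSV}. Hence $\cE:=\{E_\sigma:\sigma\in\cP^+\}$ consists of the complete Bernstein functions vanishing at $0$, that is, of the functions
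\[
s\mapsto bs+\int_{(0,\infty)}\frac{st}{1+st}\,d\omega(t),\qquad b\ge0,\quad\omega\ge0,\quad\int\min(1,t)\,d\omega(t)<\infty .
\]
So $\cE$ is a convex cone containing every $1-u_\sigma$. If $h\in\cE$, then $h$ is nondecreasing and $h(s)/s$ is nonincreasing.
\end{remark}

\begin{defrem}\label{def:F}
Given $\tau\in\cQ$, write $u_j=u_{\tau_j}$ and $\theta(s)=su_1(s)u_2(s)$. Choose $\varepsilon>0$ with $u_1(\varepsilon),u_2(\varepsilon)\ge9/10$. Since
\[
-su_j'(s)=\int\frac{st}{(1+st)^2}\,d\tau_j(t)\le1-u_j(s),
\]
we have $s\theta'(s)/\theta(s)\ge7/9$ on $(0,\varepsilon]$. Also $\theta(0+)=0$ and $\theta(\varepsilon)>\varepsilon/2$. We can therefore define nondecreasing real analytic functions
\[
F_j^\tau=(1-u_j)\circ\theta^{-1}:(0,\varepsilon/2)\to[0,1/10],\qquad j=1,2 ,
\]
with $F_j^\tau(0+)=0$. Write $F^\tau=(F_1^\tau,F_2^\tau)$. Its germ at $0$ does not depend on $\varepsilon$, and $F=F^\tau$ satisfies
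\begin{equation}\label{eq:inv}
u_j\Bigl(\frac{r}{(1-F_1(r))(1-F_2(r))}\Bigr)=1-F_j(r),\qquad j=1,2 .
\end{equation}
In particular, the germ determines $\tau$. By analyticity, \eqref{eq:inv} persists for every real analytic continuation $F:(0,\delta)\to[0,1/2]^2$ of the germ. For $\tau\in\cQ_c$, Lemma \ref{lem:feq} gives $F_j^\tau(r)=-f_j(-r)$ for small $r$.
\end{defrem}

\begin{lemma}\label{lem:cont}
\emph{(1)} If $\tau^n\to\tau$ in $\cQ$, then the functions $F^{\tau^n}$ and $F^\tau$ are defined on a common interval $(0,\delta)$, and $F^{\tau^n}\to F^\tau$ pointwise there.

\emph{(2)} Let $\tau^n\in\cQ$. Suppose that the germs of $F^{\tau^n}$ have real analytic continuations $F^n:(0,\delta)\to[0,1/2]^2$ that converge pointwise to a function $F$ with $F(0+)=0$. Then $\tau^n$ converges to some $\tau\in\cQ$, and $F^\tau=F$ near $0$.
\end{lemma}

\begin{proof}
(1) By tightness, one $\varepsilon$ serves for all the pairs. The corresponding strictly increasing functions $\theta_n$ converge to $\theta$, so $\theta_n^{-1}\to\theta^{-1}$ on $(0,\varepsilon/2)$. Now use the locally uniform convergence of $u_{\tau_j^n}$.

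(2) Consider a subsequence along which both $\tau_j^n$ converge weakly on $[0,\infty]$, with limits $\tau_j$. Along it, the monotone functions $u_{\tau^n_j}$ converge locally uniformly on $(0,\infty)$ to $u_j(s)=\int_{[0,\infty)}(1+st)^{-1}d\tau_j(t)$. Hence \eqref{eq:inv} passes to the limit. The argument of $u_j$ in \eqref{eq:inv} lies in $[r,4r]$, so letting $r\to0$ gives $u_j(0+)=1$. Thus $\tau\in\cQ$. By \eqref{eq:inv}, $\theta$ maps that argument to $r$, and so $F^\tau=F$ near $0$. Since the germ determines $\tau$, all subsequential limits coincide.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:param}}]
For $\tau,\tau'\in\cQ_c$ we have the identity of germs
\begin{equation}\label{eq:add}
F^{\tau\boxplus\tau'}=F^\tau+F^{\tau'} .
\end{equation}
Approximate arbitrary $\tau,\tau'\in\cQ$ by elements of $\cQ_c$. By Lemma \ref{lem:cont}(1), the right-hand sides of \eqref{eq:add} converge on a common interval, where their coordinates are at most $1/5$. By Lemma \ref{lem:cont}(2), there is a pair with germ $F^\tau+F^{\tau'}$, and we call it $\tau\boxplus\tau'$. The same argument, applied to arbitrary convergent sequences in $\cQ$, proves continuity. The rest of (1) follows from \eqref{eq:add} and the density of $\cQ_c$.

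For $\sigma\in\cQ_c$ we have
\begin{equation}\label{eq:Psi}
F^{\Psi(\sigma)}=(E_{\sigma_1},E_{\sigma_2})\quad\text{near }0 .
\end{equation}
If $\sigma^n\to\sigma$ in $\cQ$, then $E_{\sigma_j^n}\to E_{\sigma_j}$, and these functions are at most $1/2$ on a common interval $(0,\delta)$. Lemma \ref{lem:cont}(2) therefore shows, first, that \eqref{eq:Psi} defines a pair $\Psi(\sigma)$ for every $\sigma\in\cQ$, and then that $\Psi$ is continuous. It is injective by Remark \ref{rem:u}(1). If $\Psi(\sigma^n)\to\Psi(\sigma)$, then Lemma \ref{lem:cont}(1) and analyticity give $E_{\sigma^n_j}\to E_{\sigma_j}$ on some $(0,\delta)$, so $\sigma^n\to\sigma$. Each $\Psi(\sigma)$ is infinitely divisible because $E_{\sigma_j}/n\in\cE$. That every infinitely divisible pair has this form will follow from (3), applied to its $n$-th roots.

To prove (3), put $h_j^n=k_n(1-u_{\tau_j^n})$. By Remark \ref{rem:u}(2), $h_j^n=E_{\sigma_j^n}$ for some $\sigma_j^n\in\cP^+$.

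Assume \eqref{eq:limit}. Then $h_j^n\to E_{\sigma_j}$ locally uniformly, and $\tau^n\to(\delta_0,\delta_0)$. As in the proof of Lemma \ref{lem:cont}(1), $\theta_n^{-1}(r)\to r$ on some interval $(0,\delta)$. On that interval,
\[
k_nF_j^{\tau^n}(r)=h_j^n(\theta_n^{-1}(r))\longrightarrow E_{\sigma_j}(r).
\]
These functions are nondecreasing, so after shrinking $\delta$ they are at most $1/2$ for large $n$. Lemma \ref{lem:cont}(2) yields $(\tau^n)^{\boxplus k_n}\to\Psi(\sigma)$.

Conversely, assume that $(\tau^n)^{\boxplus k_n}\to\tau$. By Lemma \ref{lem:cont}(1), the transforms $G^n$ of these powers converge to $F^\tau$ on some $(0,\delta)$. The function $G^n/k_n$ continues the germ of $F^{\tau^n}$, so \eqref{eq:inv} gives
\[
h_j^n(s_n)=G_j^n(r),\qquad s_n:=\frac{r}{(1-G_1^n(r)/k_n)(1-G_2^n(r)/k_n)},\qquad 0<r<\delta .
\]
Here $s_n\ge r$ and $s_n\to r$. The monotonicity properties of functions in $\cE$ imply
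\[
\frac{r}{s_n}\,G_j^n(r)\le h_j^n(r)\le G_j^n(r).
\]
Hence $E_{\sigma_j^n}=h_j^n\to F_j^\tau$ on $(0,\delta)$. By Remark \ref{rem:u}(1), $\sigma_j^n$ converges to some $\sigma_j\in\cP^+$. This gives \eqref{eq:limit} and $\tau=\Psi(\sigma)$.
\end{proof}

\section{Graded families and first-return monomials}

\begin{defrem}\label{def:graded}
Let $G$ be a group with unit $e$. A family $(x_i)_{i\in I}$ is \emph{$G$-graded} if it comes with a map $d:I\to G$ such that $d(i^*)=d(i)^{-1}$ and
\[
\varphi(x_{i_1}\cdots x_{i_n})=0\quad\text{unless}\quad d(i_1)\cdots d(i_n)=e .
\]
Suppose that every block of a non-crossing partition has degree $e$, the degrees being multiplied in their natural order. Removing interval blocks one at a time shows that the whole word has degree $e$. By the moment-cumulant formula and its inverse, it is therefore equivalent to require that $\kappa(i_1,\dots,i_n)=0$ unless $d(i_1)\cdots d(i_n)=e$.

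Consequently, a union of free $G$-graded families is $G$-graded. An $R$-diagonal element can be given any degree. A family is \emph{even} if its moments of odd order vanish; all its members can then be given one and the same degree $g$ with $g^2=e$. Any family is graded by $d\equiv e$.
\end{defrem}

\begin{definition}
A \emph{pattern} is a tuple $(g_1,\dots,g_p)$ of elements of $G$, with $p\ge1$. Its \emph{degree} is $g_1\cdots g_p$ and its \emph{adjoint} is $(g_p^{-1},\dots,g_1^{-1})$. The monomial $x_{i_1}\cdots x_{i_p}$ has pattern $(d(i_1),\dots,d(i_p))$. A pattern, or a monomial with this pattern, is of \emph{first return} to a subgroup $N$ if
\[
g_1\cdots g_p\in N\quad\text{and}\quad g_1\cdots g_j\notin N\ \text{ for }1\le j<p .
\]
The second condition can be replaced by $g_j\cdots g_p\notin N$ for $1<j\le p$. In particular, the property is preserved by adjoints.
\end{definition}

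\begin{theorem}\label{thm:main}
Let $\cW$ be a set of patterns in $G$ that is closed under adjoints, and let $N$ be the subgroup generated by their degrees. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] For every infinitely divisible $G$-graded family $X$, the monomials in $X$ with patterns in $\cW$ form an infinitely divisible family.
\item[\rm(b)] For every infinitely divisible $G$-graded family $X$ and every $G$-graded family $M$ free from $X$, the monomials in $X\cup M$ with patterns in $\cW$, whose first and last factors belong to $X$, form an infinitely divisible family.
\item[\rm(c)] Every pattern in $\cW$ is of first return to $N$.
\end{enumerate}
\end{theorem}

Patterns of first return to a given subgroup are also of first return to the subgroup generated by their degrees. So, in applying the theorem, any subgroup can be used to check (c).

The implication (b) $\Rightarrow$ (a) is trivial. We prove (c) $\Rightarrow$ (b) by means of an operator model. It suffices to consider finitely many monomials at a time, so we may assume that $X$ and $M$ are finite.

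\begin{remnotation}\label{rem:model}
(\emph{The operator model.})

\noindent\textbf{Step 1.} Take $\cH,\lambda_i,\xi_i,T_i$ from Proposition \ref{prop:triple}, with $\cH$ spanned by the vectors $\xi_v$. Let $\cH_g$ be the closed span of those $\xi_v$ for which $v$ has degree $g$. By \eqref{eq:gram}, $\cH=\bigoplus_g\cH_g$ is an orthogonal sum. We have $\xi_i\in\cH_{d(i)}$ and $T_i\cH_g\subset\cH_{d(i)g}$, and $\lambda_i=0$ unless $d(i)=e$.

Let $\cL$ be the GNS space of the unital algebra generated by $M$, with cyclic vector $\mathbf 1$. It is likewise an orthogonal sum of the closed spans $\cL_g$ of the monomials of degree $g$, and $\mathbf 1\in\cL_e$. Thus $\cL^\circ=\cL\ominus\bC\mathbf 1$ is graded too. Write $\zeta^\circ$ for the projection of $\zeta\in\cL$ onto $\cL^\circ$.

\noindent\textbf{Step 2.} Let $\cV$ be the free product of the pointed Hilbert spaces $(\cF(\cH),\Omega)$ and $(\cL,\mathbf 1)$; see \cite[Lecture 7]{NS}. It is spanned by $\Omega$ and the tensors $\zeta_1\otimes\cdots\otimes\zeta_n$ whose factors lie in $\cH$ or in $\cL^\circ$, with no two consecutive factors in $\cL^\circ$. We regard $\Omega$ as the empty tensor. In the free product representation, $X\cup M$ has the required joint distribution and acts as follows. First,
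\[
x_if=\lambda_if+\xi_i\otimes f+x_i^-f ,
\]
where $x_i^-$ kills $\Omega$ and all tensors beginning in $\cL^\circ$, while
\[
x_i^-(\zeta\otimes f)=\langle\zeta,\xi_{i^*}\rangle f+T_i\zeta\otimes f,\qquad\zeta\in\cH .
\]
Next, for $m\in M$, $\zeta\in\cL^\circ$ and a tensor $f$ that does not begin in $\cL^\circ$,
\[
mf=\varphi(m)f+(m\mathbf 1)^\circ\otimes f,\qquad
m(\zeta\otimes f)=\langle m\zeta,\mathbf 1\rangle f+(m\zeta)^\circ\otimes f .
\]
A tensor with homogeneous factors has as its degree the ordered product of their degrees. Then $\cV=\bigoplus_g\cV_g$. A \emph{letter} $a\in X\cup M$ maps $\cV_g$ into $\cV_{d(a)g}$, and $x_i^-$ maps $\cV_g$ into $\cV_{d(i)g}$. Put $\cV_N=\bigoplus_{g\in N}\cV_g$.

\noindent\textbf{Step 3.} Let $\cS$ be the closed span of the tensors $\zeta_1\otimes\cdots\otimes\zeta_n\in\cV$, $n\ge1$, with homogeneous factors, such that
\[
\zeta_n\in\cH\quad\text{and}\quad\deg(\zeta_j\otimes\cdots\otimes\zeta_n)\notin N\ \text{ for }1<j\le n .
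\]
Decompose $\cS=\cK\oplus\cO$, where $\cK$ is spanned by those tensors whose total degree belongs to $N$, and $\cO$ by the others.
\end{remnotation}

\begin{lemma}\label{lem:cut}
\emph{(1)} Concatenation is an isometry $\cS\otimes\cV_N\to\cV$, and it identifies $\cF(\cK)$ with a subspace of $\cV_N$.

\emph{(2)} If $a$ is a letter, $r\in\cO$ and $f\in\cV_N$, then $ar\in\bC\Omega\oplus\cS$ and $a(r\otimes f)=(ar)\otimes f$.

\emph{(3)} If $k\in\cK$ and $f\in\cV_N$, then $x_i^-k\in\bC\Omega\oplus\cS$ and $x_i^-(k\otimes f)=(x_i^-k)\otimes f$.
\end{lemma}

\begin{proof}
We may work with elementary tensors having homogeneous factors.

(1) If $r\in\cS$ and $f\in\cV_N$, then $r\otimes f$ belongs to $\cV$ because $r$ ends in $\cH$. Moreover, $f$ is the longest proper final segment of $r\otimes f$ with degree in $N$, the empty segment being allowed. So the place of the cut is determined by the degrees of the factors, and concatenation is isometric. By iteration, the spaces $\cK^{\otimes n}$ embed isometrically in $\cV_N$, with mutually orthogonal ranges.

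(2) Write $r=\zeta\otimes r'$. By Step 2, $ar$ is a linear combination of tensors
\[
\zeta'\otimes r,\qquad\zeta''\otimes r',\qquad r',
\]
where $\zeta',\zeta''$ and the coefficients depend only on $a$ and $\zeta$, and $\zeta''$ lies in the same one of $\cH,\cL^\circ$ as $\zeta$. This gives $a(r\otimes f)=(ar)\otimes f$. Each of these tensors is empty or ends in $\cH$. Its nonempty proper final segments are final segments of $r$, and none of those has degree in $N$, since $r\in\cO$. Hence $ar\in\bC\Omega\oplus\cS$.

(3) The argument is the same. Only the second and third kinds of tensors occur, and their proper final segments are \emph{proper} final segments of $k$.
\end{proof}

\begin{proposition}\label{prop:fock}
Let $y=a_1\cdots a_p$ be a monomial of first return to $N$, with $a_1,a_p\in X$. Then $\cF(\cK)$ reduces $y$, and
\[
y|_{\cF(\cK)}=\lambda_y+\ell(\xi_y)+\ell(\xi_{y^*})^*+\Lambda(T_y),
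\]
where $\lambda_y\in\bC$, $\xi_y\in\cK$ and $T_y\in B(\cK)$ satisfy $\lambda_{y^*}=\overline{\lambda_y}$ and $T_{y^*}=T_y^*$.
\end{proposition}

\begin{proof}
Write $a_p=x_i$ and $v=a_1\cdots a_{p-1}$, with $v=1$ if $p=1$. Put $D=vx_i^-|_{\cK}$, a bounded operator. We claim that $y\Omega$ and the range of $D$ lie in $\bC\Omega\oplus\cK$, and that
\begin{equation}\label{eq:depth}
y(k\otimes f)=(y\Omega)\otimes k\otimes f+(Dk)\otimes f,\qquad k\in\cK,\ f\in\cF(\cK).
\end{equation}
If $p=1$, then $d(i)\in N$ and $\xi_i\in\cK$, so the claim follows from Lemma \ref{lem:cut}(3).

Let $p\ge2$. Then $d(i)\notin N$, and hence $\lambda_i=0$. By Lemma \ref{lem:cut}(3),
\[
x_i\Omega=\xi_i,\qquad x_i(k\otimes f)=\xi_i\otimes(k\otimes f)+(x_i^-k)\otimes f .
\]
Both $\xi_i$ and $x_i^-k$ belong to $\bC\Omega\oplus\cS$, and their homogeneous components have degrees in the coset $d(i)N$. So both belong to $\cO$. Let $r$ be either of them, and apply $a_{p-1},\dots,a_1$ in turn. The components of $a_j\cdots a_{p-1}r$ have degrees in the coset $d(a_j)\cdots d(a_p)N$, which is disjoint from $N$ for $j>1$ and equals $N$ for $j=1$. By Lemma \ref{lem:cut}(2) and induction, this vector lies in $\cO$ for $j>1$ and in $\bC\Omega\oplus\cK$ for $j=1$. The same lemma gives $v(r\otimes f')=(vr)\otimes f'$ for all $f'\in\cV_N$. This proves the claim.

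Now write $y\Omega=\lambda_y\Omega+\xi_y$ and $Dk=\langle k,\xi_y'\rangle\Omega+T_yk$. Formula \eqref{eq:depth} says that $\cF(\cK)$ is invariant under $y$, and that $y$ acts there as $\lambda_y+\ell(\xi_y)+\ell(\xi'_y)^*+\Lambda(T_y)$. Since $a_1\in X$, the same argument applies to $y^*$. Hence $\cF(\cK)$ reduces $y$. Comparing the compressions of $y$ and $y^*$ to $\bC\Omega\oplus\cK$ gives $\lambda_{y^*}=\overline{\lambda_y}$, $\xi_y'=\xi_{y^*}$ and $T_{y^*}=T_y^*$.
\end{proof}

\begin{proof}[Proof of Theorem \emph{\ref{thm:main}}]
(c) $\Rightarrow$ (b). The space $\cK$ does not depend on the monomial, and $\cF(\cK)$ contains $\Omega$. By Proposition \ref{prop:fock}, the monomials in (b) jointly have a model of the form \eqref{eq:model}. Proposition \ref{prop:triple} shows that they form an infinitely divisible family.

(a) $\Rightarrow$ (c). Apply \eqref{eq:model} with $I=G$, $g^*=g^{-1}$, $\cH=\ell^2(G)$ and $\xi_g=\delta_g$. Take for $T_g$ the left translation by $g$, and set $\lambda_e=1$ and $\lambda_g=0$ for $g\ne e$. This gives an infinitely divisible $G$-graded family whose cumulant $\kappa(g_1,\dots,g_n)$ equals $1$ if $g_1\cdots g_n=e$ and $0$ otherwise. Let $X$ be the union of two free copies $(x'_g)$ and $(x''_g)$ of it.

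Suppose that (c) fails. Then there are $(g_1,\dots,g_p)\in\cW$ and $1\le j<p$ such that both $g_1\cdots g_j$ and $g_{j+1}\cdots g_p$ belong to $N$. Put
\[
b'=x'_{g_1}\cdots x'_{g_j},\qquad b''=x''_{g_{j+1}}\cdots x''_{g_p},\qquad b=b'b'' .
\]
Since $\cW$ is closed under adjoints, every element of $N$ is a nonempty product of degrees of patterns in $\cW$. So we can choose monomials $y_1,\dots,y_n$ in the first copy and $z_1,\dots,z_m$ in the second, with $n,m\ge1$ and with patterns in $\cW$, such that
\[
\deg(y_1\cdots y_n)=\deg b',\qquad\deg(z_1\cdots z_m)=\deg b'' .
\]
Let $w$ denote the list $(y_1,\dots,y_n,z_1,\dots,z_m)$. Then $\kappa(w^*w)=0$, because this is a mixed cumulant of two free algebras. If the monomials with patterns in $\cW$ formed an infinitely divisible family, then \eqref{eq:gram} for that family would give $\xi_w=0$, and hence
\begin{equation}\label{eq:null}
\kappa_{n+m+1}(b^*,y_1,\dots,y_n,z_1,\dots,z_m)=0 .
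\end{equation}
Expand this cumulant into letters by \eqref{eq:prod}. All terms are nonnegative. In the product $(b'')^*(b')^*y_1\cdots y_nz_1\cdots z_m$, the letters from the first copy form an interval. The partition into this interval and its complement is non-crossing, and both of its blocks have degree $e$. It occurs in \eqref{eq:prod}, because $b^*$ meets both blocks. It therefore contributes $1$, contradicting \eqref{eq:null}.
\end{proof}

\begin{remark}
(\emph{Circular elements detect the failure of} (c).) Suppose that $G$ is a free group and that all entries of the patterns are generators or their inverses. In the last proof, the two copies can then be replaced by two free circular systems indexed by the generators. We need only find, in each system, a non-crossing pairing of mutually adjoint letters that connects $(b')^*,y_1,\dots,y_n$, respectively $(b'')^*,z_1,\dots,z_m$. The union of the two pairings then contributes $1$ to \eqref{eq:null}.

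If $\deg b'\ne e$, choose $n$ minimal. Free reduction of the word $(b')^*y_1\cdots y_n$ gives a non-crossing pairing. If it were not connecting, some consecutive $y$'s would have total degree $e$ and could be omitted. If $\deg b'=e$, let $c$ be the copy of $b''$ in the first system, and take $y_1=b'c$ and $y_2=y_1^*$. In $(b')^*\cdot b'c\cdot c^*(b')^*$, use the nested pairings of $(b')^*b'$ and of $cc^*$, and pair the last factor within itself. For $b''$ use the same minimal choice if $\deg b''\neq e$. Otherwise let $c'$ be the copy of $b'$ in the second system, and take $z_2=c'b''$ and $z_1=z_2^*$. In $(b'')^*\cdot(b'')^*(c')^*\cdot c'b''$, pair the two outer factors with each other, pair $(c')^*$ with $c'$, and pair the remaining factor within itself.
\end{remark}

\begin{remark}
(1) It is not enough in (b) that one end of the monomial belong to $X$. In a tracial space, let $c$ be standard circular, and let $m$ be a free $R$-diagonal element such that $mm^*$ is a projection of trace $1/2$. If both have degree $1\in\bZ$, then $cm$ is of first return to $2\bZ$. By \cite[Remarks 3.4 and 7.1]{BNNS}, the determining sequence $(\alpha_n)$ of $cm$ consists of the free cumulants $1/2,1/4,0,\dots$ of $mm^*$. This violates the inequality $\alpha_2^2\le\alpha_1\alpha_3$ implied by \eqref{eq:gram}.

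(2) The necessity of (c) concerns all monomials with the given patterns. It does not classify individual polynomials. For example, $s^4$ is infinitely divisible when $s$ is a centered semicircular element \cite{AHS}, although the pattern $(1,1,1,1)$ in $\bZ/2\bZ$ is not of first return.
\end{remark}

\section{Stability under products and polynomials}

We first add $R$-diagonality to the conclusion of Theorem \ref{thm:main}. The argument is a graded version of a standard use of \eqref{eq:prod}; compare \cite{KS} and \cite[Lecture 15]{NS}.

\begin{proposition}\label{prop:rdiag}
Let $X$ be a $G$-graded family consisting of jointly $R$-diagonal elements $x_1,\dots,x_k$ and their adjoints, and let $M$ be a $G$-graded family free from $X$. The monomials of first return to a subgroup $N$ that begin and end with unstarred letters $x_j$ are jointly $R$-diagonal.
\end{proposition}

\begin{proof}
Expand by \eqref{eq:prod} a cumulant whose entries are such monomials or their adjoints. Let $m$ be the total number of letters, and let $\pi$ give a nonzero term. Call $t\in\{0,\dots,m\}$ a \emph{boundary} if the first $t$ letters make up a whole number of entries. By the first-return property, this happens exactly when those $t$ letters have total degree in $N$.

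Suppose that a nonempty interval $\{s+1,\dots,t\}$ is a union of blocks of $\pi$. It has degree $e$, so if one of $s,t$ is a boundary, both are. In that case $\pi\vee\rho=1_m$ forces the interval to be all of $\{1,\dots,m\}$.

Now let $0<t<m$ be a boundary, and suppose that $t$ and $t+1$ lie in different blocks. If $t$ has a successor $t'$ in its block, then $\{t+1,\dots,t'-1\}$ is an interval of the kind just excluded. If it has none, the same is true of the interval spanned by the block of $t$. So $t$ and $t+1$ lie in one block. Considering the interval spanned by the block of $1$, we see likewise that $1$ and $m$ lie in one block.

Thus the last letter of each entry and the first letter of the cyclically next entry are cyclically consecutive in a block of $\pi$. If these two entries are both unstarred or both starred, the cumulant of that block vanishes, a contradiction.
\end{proof}

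\begin{corollary}\label{cor:sandwich}
Let $X$ be an even infinitely divisible family, and let $\cB$ be any unital $*$-subalgebra free from $X$. Then the elements $xbx'$, with $x,x'\in X$ and $b\in\cB$, form an infinitely divisible family. In particular,
\[
\nu\boxtimes\mu\boxtimes\nu'\in\Rid
\]
whenever $\nu,\nu'\in\Rid$ and $\mu$ is the $*$-distribution of an element of a $C^*$-probability space.
\end{corollary}

\begin{proof}
In $G=\bZ/2\bZ$, give $X$ degree $1$ and $\cB$ degree $0$. The pattern $(1,0,1)$ is of first return to $\{0\}$, so Theorem \ref{thm:main} applies. For the last assertion, let $X$ consist of two free elements with distributions $\nu,\nu'$ and their adjoints, and use Proposition \ref{prop:rdiag}.
\end{proof}

The case $b=1$ contains \cite[Theorem 7.8]{BNNS}. For tracial distributions, the last assertion can also be deduced from the results of \cite{AHS} on free regular measures.

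\begin{corollary}\label{cor:weighted}
Let $x_1,\dots,x_k$ be $*$-free infinitely divisible $R$-diagonal elements of a $C^*$-probability space, and let $\cB$ be a unital $*$-subalgebra free from them. Fix positive real numbers $q_1,\dots,q_k$ and $q$. Then the monomials
\begin{equation}\label{eq:weighted}
x_{j_1}b_1x_{j_2}b_2\cdots b_{p-1}x_{j_p},\qquad p\ge1,\quad q_{j_1}+\dots+q_{j_p}=q,\quad b_l\in\cB ,
\end{equation}
are jointly $R$-diagonal and form an infinitely divisible family. Hence every linear combination of them has its $*$-distribution in $\Rid$.

If $q_1=\dots=q_k$, freeness among the $x_j$ can be replaced by the assumption that they are jointly $R$-diagonal and form an infinitely divisible family.
\end{corollary}

\begin{proof}
Take $G=\bR$, give $x_j$ degree $q_j$, and give $\cB$ degree $0$. Under either hypothesis this is a grading. A proper initial segment of \eqref{eq:weighted} has degree strictly between $0$ and $q$, so \eqref{eq:weighted} is of first return to $q\bZ$. Apply Theorem \ref{thm:main} and Proposition \ref{prop:rdiag}.
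\end{proof}

The next two consequences do not involve $R$-diagonality.

\begin{corollary}\label{cor:multi}
\emph{(1)} Let $x_1,\dots,x_n$ be $*$-free, even and infinitely divisible. The polynomials in which every monomial contains each variable exactly once, with or without a star, form an infinitely divisible family.

\emph{(2)} Let $(x_1,\dots,x_k)$ be an infinitely divisible family whose $*$-distribution is unchanged when all the $x_j$ are multiplied by $e^{2\pi i/p}$. The homogeneous polynomials of degree $p$ in $x_1,\dots,x_k$ form an infinitely divisible family.
\end{corollary}

\begin{proof}
For (1), take $G=(\bZ/2\bZ)^n$, give $x_j$ the $j$-th basis vector as its degree, and let $N=\{0,(1,\dots,1)\}$. For (2), take $G=\bZ/p\bZ$, give each $x_j$ degree $1$, and let $N=\{0\}$. In both cases the monomials in question are of first return to $N$.
\end{proof}

For selfadjoint variables, part (1) with $n=2$ recovers the commutator and anticommutator of even variables from \cite{AHS}, and part (2) with $p=2$ covers quadratic forms in free even variables, studied in \cite{EL1}. Part (2) is a multivariable counterpart, for $*$-distributions, of the theorem of \cite{Ar} on $k$-symmetric laws.

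\section{Polynomials in unbounded $R$-diagonal operators}

In this section $\cM$ is a von Neumann algebra with a faithful normal tracial state. Its affiliated operators form a $*$-algebra whose operations are continuous for convergence in measure \cite{Ne}. Following \cite[Definition 3.3]{HS}, an affiliated operator is $R$-diagonal if it has the $*$-distribution of $uh$, where $u$ is a Haar unitary free from $h\ge0$. For bounded operators this agrees with Definition \ref{def:rdiag}; see \cite[Lecture 15]{NS}.

By \cite[Theorem 3.2]{KPZ}, an $R$-diagonal operator $x$ is freely infinitely divisible if and only if the symmetrization of the law of $|x|$ is $\boxplus$-infinitely divisible. For bounded $x$ this agrees with the notion of Section 2, because the determining sequence of $x$ is the sequence of even free cumulants of that symmetrization; see also \cite[Remark 6.9]{BNNS}.

\begin{theorem}\label{thm:unbdd}
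Let $x_1,\dots,x_k$ be $*$-free, freely infinitely divisible $R$-diagonal operators affiliated with $\cM$, and let $\cB\subset\cM$ be a von Neumann subalgebra free from them. Assign to the $x_j$ arbitrary degrees in a group $G$, and to the operators affiliated with $\cB$ the degree $e$. Let $y$ be a finite linear combination of monomials in these operators and their adjoints. Assume that all the monomials are of first return to one subgroup $N$, and that they begin and end with unstarred letters $x_j$. Then $y$ is $R$-diagonal and freely infinitely divisible.

In particular, this holds for linear combinations of the monomials \eqref{eq:weighted}, with each $b_l$ affiliated with $\cB$.
\end{theorem}

\begin{proof}
The conclusion depends only on joint $*$-distributions. So we may assume that $x_j=u_jh_j(t_j)$, where $u_j$ is a Haar unitary, $t_j$ is selfadjoint and uniformly distributed on $(0,1)$, and $h_j$ is the quantile function of the law of $|x_j|$. Here all the $u_j$, the $t_j$ and $\cB$ are free.

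Truncating the measure in the free L\'evy--Khintchine formula \cite{BV}, we approximate the symmetrized law of $|x_j|$ weakly by compactly supported symmetric $\boxplus$-infinitely divisible laws. Let $h_{j,n}$ be the quantile functions of the corresponding laws of the modulus. They converge to $h_j$ almost everywhere. Hence the bounded, $*$-free, infinitely divisible $R$-diagonal operators $u_jh_{j,n}(t_j)$ converge to $x_j$ in measure. Replace also each coefficient $b$ by $b\,1_{[0,n]}(|b|)\in\cB$. These substitutions turn $y$ into bounded operators $y_n$ with $y_n\to y$ in measure. By Theorem \ref{thm:main} and Proposition \ref{prop:rdiag}, each $y_n$ is infinitely divisible and $R$-diagonal.

By the resolvent identity, the contractions $(1+y_n^*y_n)^{-1}$ converge in measure to $(1+y^*y)^{-1}$. They therefore converge in moments, so the laws of $|y_n|$ converge weakly to the law of $|y|$. Since $\boxplus$-infinite divisibility is preserved by weak limits, the symmetrized law of $|y|$ is $\boxplus$-infinitely divisible.

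It remains to show that $y$ is $R$-diagonal. Put $\beta(y)=y(1+y^*y)^{-1/2}$. This contraction has the same polar part as $y$, and its modulus is an injective function of $|y|$. So $y$ is $R$-diagonal if and only if $\beta(y)$ is. Uniform polynomial approximation of the square root on $[0,1]$ shows that $\beta(y_n)\to\beta(y)$ in measure, and hence in $*$-moments. The non-alternating cumulants of $\beta(y_n)$ vanish, and therefore so do those of $\beta(y)$.
\end{proof}

\end{document}
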